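\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\one}{\vv{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
\newcommand{\id}{\mathfrak{d}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\frob}[2]{#1^{[#2]}}
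\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\lpr}[2]{[\,#1\,\%\,#2\,]}
\DeclareMathOperator{\crit}{crit}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Frobenius powers of some monomial ideals by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hern\'andez, Teixeira, and Witt that describes the critical exponents and Frobenius powers of a power of the homogeneous maximal ideal. The proof is a single induction on the number of base $p$ digits of the exponent. It determines these Frobenius powers in every characteristic, removing a hypothesis from the original theorem. The same induction computes the Frobenius powers of diagonal ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\kk[x_1,\ldots,x_n]$, where $\kk$ is an $F$-finite field of characteristic $p>0$, and let $\im=\ideal{x_1,\ldots,x_n}$. In \cite{HTW1}, Hern\'andez, Teixeira, and Witt attached to an ideal $\ia$ of $R$ a decreasing family of ideals $\frob{\ia}{t}$, indexed by the real numbers $t\geq 0$ and called the \emph{Frobenius powers} of $\ia$. For $t<1$, these describe the test ideals of a very general linear combination of generators of $\ia$. The values of $t$ at which the family changes are the \emph{critical exponents} of $\ia$.

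The main theorem of their subsequent paper \cite{HTW2} computes these invariants for $\ia=\im^d$. Our purpose is to give a simpler proof of it, in the following stronger form. As in that paper, $\lpr{m}{d}$ is the representative of $m$ modulo $d$ in $\{1,\ldots,d\}$.

\begin{thmintro}[cf.\ Theorem~\ref{membership}]\label{main}
Let $d$ be a positive integer. For each integer $k$ with $n\leq k<d$, put
\[
s=\inf\{e\geq 1:\lpr{kp^e}{d}<n\}
\qquad\text{and}\qquad
\lambda_k=\frac kd-\frac{\lpr{kp^s}{d}}{dp^s},
\]
with $\lambda_k=k/d$ when $s=\infty$.
\begin{enumerate}
\item The critical exponents of $\im^d$ in $(0,1)$ are exactly the numbers $\lambda_k$.
\item If $0\leq t<1$, then $\frob{(\im^d)}{t}=\im^{N(t)}$, where $N(t)$ is the number of integers $k$ with $n\leq k<d$ and $\lambda_k\leq t$.
\item If $p\geq n$, then the $\lambda_k$ are distinct, and $\frob{(\im^d)}{\lambda_k}=\im^{k-n+1}$.
\end{enumerate}
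\end{thmintro}

The original theorem \cite[Theorems~3.6 and~3.13]{HTW2} consists of (1), and of (3) under the hypothesis $p>d$. That hypothesis implies $p\geq n$ whenever there is a $k$ to consider. Statement (2) holds for every $p$, and the bound in (3) is the best one that is independent of $d$; see Example~\ref{sharp}.

The proof in \cite{HTW2} obtains each critical exponent as a limit of quotients $\mu(p^e)/p^e$. The integers $\mu(p^e)$ are compared with their analogs $\nu(p^e)$ for ordinary powers when $e\leq s$, and are found by a second argument when $e>s$. Irreducible decompositions of monomial ideals show that the resulting list is complete, and the ideals are recovered from the list at the end.

We instead prove directly that, for $0\leq t<1$ and $k\geq n$,
\[
\text{a monomial of degree $k-n$ lies in $\frob{(\im^d)}{t}$}\iff t<\lambda_k,
\]
where $\lambda_k=1$ if $k\geq d$. This statement contains all of Theorem~\ref{main}, and it can be proved by induction on the number of base $p$ digits of $t$. Indeed, deleting the first digit $i$ of $t$ turns the left side into the same assertion with $kp-di$ in place of $k$. It has the same effect on the right side, because $\lambda_k$ is produced by the long division of $k$ by $d$ in base $p$, with positive remainders, stopped once a remainder falls below $n$. The argument uses only the definition and monotonicity of Frobenius powers.

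The other family treated in \cite{HTW2} yields to the same induction.

\begin{thmintro}[cf.\ Theorem~\ref{diagonal}]\label{diagonal intro}
Let $\id=\ideal{x_1^{d_1},\ldots,x_n^{d_n}}$, let $u_1,\ldots,u_n$ be positive integers, and let $0\leq t<1$. Then $x_1^{u_1-1}\cdots x_n^{u_n-1}\in\frob{\id}{t}$ if and only if
\[
t<\inf_{e\geq 1}\frac{\up{p^eu_1/d_1}+\cdots+\up{p^eu_n/d_n}-n+1}{p^e}.
\]
\end{thmintro}

There is again no restriction on $p$. The formulas of \cite{HTW2} for large $p$ are deduced in Corollary~\ref{large p}.

Several ideas below come from earlier work. The link between critical exponents and membership of individual monomials is \cite[Proposition~2.5]{HTW2}. The passage from a point $\vv u$ to a remainder $p\vv u-\vv w$ is used in \cite[Proposition~2.4 and Corollary~3.11]{HTW2} to obtain lower bounds. It also underlies the algorithm of Francisco, Mastroeni, Mermin, and Schweig \cite{FMMS}, which finds the critical exponents of any given monomial ideal one digit at a time. Our simplification comes from using this step as an equivalence, for all monomials and all exponents at once. We also note that the $F$-pure threshold of a generic form, which corresponds to $\lambda_n$, is studied by Smith and Vraciu \cite{SV}. The case $u_1=\cdots=u_n=1$ of Theorem~\ref{diagonal intro} corresponds to Hern\'andez's formula for the $F$-pure threshold of a diagonal hypersurface \cite{Her}; see \cite{GJN} for related results on polynomials of Thom--Sebastiani type.

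\subsubsection*{Setting and conventions}
The letter $q$ stands for $p^e$ with $e\geq 0$, and a number is \emph{$p$-rational} if it has the form $m/q$ with $m$ an integer. Points of $\RR^n$ are written in boldface, and $\one=(1,\ldots,1)$. Inequalities, floors, ceilings, and residues of points are taken in each coordinate, so $\vv w<\vv u$ means that $w_l<u_l$ for every $l$. For $\vv u\in\NN^n$ we put $\norm{\vv u}=u_1+\cdots+u_n$ and $x^{\vv u}=x_1^{u_1}\cdots x_n^{u_n}$. It is convenient to write monomials as $x^{\vv u-\one}$ with $\vv u>\vv 0$.

\section{Frobenius powers of monomial ideals}

We recall the definitions from \cite[Section~3]{HTW1}. Let $\ia$ be a nonzero ideal of $R$. The ideal $\frob{\ia}{q}$ is generated by the $q$-th powers of the elements of $\ia$, and $\frob{\ia}{1/q}$ is the smallest ideal $\ic$ with $\ia\subseteq\frob{\ic}{q}$. If $m\in\NN$ has base $p$ expansion $\sum_e m_ep^e$, then $\frob{\ia}{m}=\prod_e\frob{(\ia^{m_e})}{p^e}$. In particular,
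\begin{equation}\label{top digit}
\frob{\ia}{iq+m}=\frob{(\ia^i)}{q}\,\frob{\ia}{m}\qquad\text{for } 0\leq i<p \text{ and } 0\leq m<q.
\end{equation}
Next, $\frob{\ia}{m/q}=\frob{(\frob{\ia}{m})}{1/q}$. This ideal depends only on the number $m/q$, and can only shrink as that number grows. For real $t\geq 0$, the ideal $\frob{\ia}{t}$ is the union of the $\frob{\ia}{t'}$ over all $p$-rational $t'\geq t$. Finally, $\lambda>0$ is a critical exponent of $\ia$ if $\frob{\ia}{t}\neq\frob{\ia}{\lambda}$ whenever $0\leq t<\lambda$.

\begin{remark}\label{real}
Fix a monomial $h$ and a real number $\lambda$. If the equivalence
\[
h\in\frob{\ia}{t}\iff t<\lambda
\]
holds for all $p$-rational $t\in[0,1)$, then it holds for all real $t\in[0,1)$. Indeed, each side is true at $t$ exactly when it is true at some $p$-rational $t'\in[t,1)$.
\end{remark}

The following is a special case of \cite[Proposition~2.5]{BMS}; we include the proof.

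\begin{lemma}\label{root}
If $\ib$ is a monomial ideal, then so is $\frob{\ib}{1/q}$, and for $\vv u>\vv 0$ in $\NN^n$,
\[
x^{\vv u-\one}\in\frob{\ib}{1/q}\iff x^{q\vv u-\one}\in\ib.
\]
\end{lemma}

\begin{proof}
The monomials $x^{\vv v}$ with $\vv v<q\one$ are part of a basis of $R$ over $R^q$. For any ideal $\ic$, a polynomial lies in $\frob{\ic}{q}$ exactly when its coordinates in this basis are $q$-th powers of elements of $\ic$. Thus $x^{\vv w}\in\frob{\ic}{q}$ if and only if $x^{\down{\vv w/q}}\in\ic$, and so $\frob{\ib}{1/q}=\ideal{x^{\down{\vv w/q}}:x^{\vv w}\in\ib}$. Finally, $\down{\vv w/q}\leq\vv u-\one$ is equivalent to $\vv w\leq q\vv u-\one$.
\end{proof}

It follows that all Frobenius powers of a monomial ideal are monomial ideals. The next lemma removes the first digit from an exponent.

\begin{lemma}\label{digit}
Let $\ia$ be a monomial ideal, $\vv u>\vv 0$ a point of $\NN^n$, $i$ an integer with $0\leq i<p$, and $t\in[0,1)$ a $p$-rational number. Then $x^{\vv u-\one}\in\frob{\ia}{(i+t)/p}$ if and only if some minimal monomial generator $x^{\vv w}$ of $\ia^i$ satisfies
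\[
\vv w<p\vv u\qquad\text{and}\qquad x^{(p\vv u-\vv w)-\one}\in\frob{\ia}{t}.
\]
\end{lemma}

\begin{proof}
Write $t=m/q$. By Lemma~\ref{root} and \eqref{top digit}, the first condition says that $x^{pq\vv u-\one}\in\frob{(\ia^i)}{q}\frob{\ia}{m}$. This means that, for some minimal generator $x^{\vv w}$ of $\ia^i$, we have $q\vv w\leq pq\vv u-\one$ and $x^{q(p\vv u-\vv w)-\one}\in\frob{\ia}{m}$. The inequality is equivalent to $\vv w<p\vv u$. By Lemma~\ref{root}, the membership is equivalent to $x^{(p\vv u-\vv w)-\one}\in\frob{\ia}{m/q}$.
\end{proof}

\section{A power of the homogeneous maximal ideal}

In this section we prove Theorem~\ref{main}.

\subsection{Long division}

\begin{setup}\label{setup}
Fix a positive integer $d$. For $n\leq k<d$, let $\lambda_k$ be as in Theorem~\ref{main}, and note that $0<\lambda_k\leq k/d<1$, because $\lpr{kp^s}{d}<n\leq k$ when $s$ is finite. Extend the definition to all integers $k$ by
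\[
\lambda_k=0\quad\text{if } k<n,\qquad\qquad \lambda_k=1\quad\text{if } k\geq\max\{n,d\}.
\]
\end{setup}

\begin{lemma}\label{division}
If $k\geq n$ and $0\leq i<p$ are integers, and $0\leq t<1$, then
\[
\frac{i+t}{p}<\lambda_k\iff t<\lambda_{kp-di}.
\]
\end{lemma}

\begin{proof}
If $k\geq d$, then $kp-di\geq k$, so $\lambda_k=\lambda_{kp-di}=1$ and both sides are true. Suppose that $k<d$, and write $kp=dj+r$ with $1\leq r\leq d$. Then
\begin{equation}\label{recursion}
p\lambda_k=j+\lambda_r.
\end{equation}
Indeed, if $r<n$, then $s=1$ and $p\lambda_k=j$. If $r=d$, then $s=\infty$ and $p\lambda_k=j+1$. Otherwise, since $\lpr{kp^e}{d}=\lpr{rp^{e-1}}{d}$, the index attached to $r$ is $s-1$, and multiplying the formula for $\lambda_k$ by $p$ gives \eqref{recursion}.

We must therefore show that $i+t<j+\lambda_r$ if and only if $t<\lambda_{kp-di}$. If $i=j$, these are the same inequality. If $i<j$, then $kp-di>d$, and both are true. If $i>j$, then $kp-di\leq 0$, and both are false.
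\end{proof}

\subsection{Frobenius powers and critical exponents}

\begin{theorem}\label{membership}
In the context of Setup~\ref{setup}, if $\vv u>\vv 0$ is a point of $\NN^n$ and $0\leq t<1$, then
\[
x^{\vv u-\one}\in\frob{(\im^d)}{t}\iff t<\lambda_{\norm{\vv u}}.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{real}, we may assume that $p^et$ is an integer. We use induction on $e$, for all $\vv u$ at once. Put $k=\norm{\vv u}\geq n$. If $e=0$, then $t=0$ and both sides are true.

If $e>0$, write $t=(i+t')/p$, where $0\leq i<p$ is an integer and $0\leq t'<1$, so that $p^{e-1}t'$ is an integer. The minimal generators of $(\im^d)^i$ are the $x^{\vv w}$ with $\norm{\vv w}=di$, and for these $\norm{p\vv u-\vv w}=kp-di$. By Lemma~\ref{digit} and the induction hypothesis, $x^{\vv u-\one}\in\frob{(\im^d)}{t}$ if and only if $t'<\lambda_{kp-di}$ and some $\vv w\in\NN^n$ of norm $di$ satisfies $\vv w\leq p\vv u-\one$. Such a $\vv w$ exists whenever $di\leq kp-n$, and this is automatic if $\lambda_{kp-di}>0$. Hence the membership is equivalent to $t'<\lambda_{kp-di}$ alone, and so, by Lemma~\ref{division}, to $t<\lambda_k$.
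\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0\leq t<1$ and $k\geq n$. By Theorem~\ref{membership}, the monomial ideal $\frob{(\im^d)}{t}$ contains every monomial of degree $k-n$ if $t<\lambda_k$, and none otherwise. Being an ideal, it is therefore a power of $\im$, whose exponent is the number of degrees that it misses. This number is $N(t)$, which proves (2). The function $N$ jumps exactly at the numbers $\lambda_k$ with $n\leq k<d$, all of which lie in $(0,1)$, so (1) follows.

If $p\geq n$, then $\lpr{kp^s}{d}<p^s$ whenever $s$ is finite, so $(k-1)/d<\lambda_k\leq k/d$ for $n\leq k<d$. These $\lambda_k$ thus increase strictly, and $N(\lambda_k)=k-n+1$, proving (3).
\end{proof}

\begin{remark}\label{crit}
In \cite{HTW2}, the results are also stated in terms of
\[
\crit(\ia,\vv u)=\sup\big\{t:\frob{\ia}{t}\not\subseteq\ideal{x_1^{u_1},\ldots,x_n^{u_n}}\big\}.
\]
When $\ia$ is a monomial ideal, the condition on $t$ says that $x^{\vv u-\one}\in\frob{\ia}{t}$. As $\frob{\ia}{1}=\ia$, Theorem~\ref{membership} gives $\crit(\im^d,\vv u)=\lambda_{\norm{\vv u}}$ whenever $\norm{\vv u}<d+n$.
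\end{remark}

\subsection{Examples}

\begin{example}
Let $n=3$, $d=7$, and $p=3$, so that $p<d$. The divisions
\[
3p=7+2,\qquad 4p=7+5,\qquad 5p=14+1,\qquad 6p=14+4
\]
and \eqref{recursion} give
\[
\lambda_3=\frac13,\qquad \lambda_5=\frac23,\qquad \lambda_4=\frac{1+\lambda_5}{3}=\frac59,\qquad \lambda_6=\frac{2+\lambda_4}{3}=\frac{23}{27}.
\]
Thus $\frob{(\im^7)}{t}$ drops to $\im,\im^2,\im^3,\im^4$ at $t=\frac13,\frac59,\frac23,\frac{23}{27}$, respectively.
\end{example}

\begin{example}\label{sharp}
Suppose that $p<n$, and take $d=np$. Then $s=\infty$ for $k=n$, while $s=1$ for $k=n+1$, and $\lambda_n=\lambda_{n+1}=1/p$. Hence $\frob{(\im^d)}{\lambda_n}\subseteq\im^2$, and both conclusions of Theorem~\ref{main}(3) fail.
\end{example}

\section{A diagonal ideal}

We now apply Lemma~\ref{digit} to $\id=\ideal{x_1^{d_1},\ldots,x_n^{d_n}}$, where $\vv d=(d_1,\ldots,d_n)>\vv 0$.

\subsection{Frobenius powers}

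\begin{setup}\label{diagonal setup}
Write $\vv u/\vv d=(u_1/d_1,\ldots,u_n/d_n)$. For $\vv a>\vv 0$ in $\RR^n$, put
\[
c_e(\vv a)=\norm{\up{p^e\vv a}-\one}+1\qquad\text{and}\qquad
\theta(\vv a)=\min\Big\{1,\ \inf_{e\geq 1}\frac{c_e(\vv a)}{p^e}\Big\}.
\]
Since $c_e(\vv a)\geq p^ea_l$ for each $l$, we have $\theta(\vv a)>0$, and $\theta(\vv a)=1$ if some $a_l\geq 1$. If $\vv a\leq\one$, then $c_0(\vv a)=1$, so $\theta(\vv a)=\inf_{e\geq 0}c_e(\vv a)/p^e$.
\end{setup}

\begin{theorem}\label{diagonal}
In the context of Setup~\ref{diagonal setup}, if $\vv u>\vv 0$ is a point of $\NN^n$ and $0\leq t<1$, then
\[
x^{\vv u-\one}\in\frob{\id}{t}\iff t<\theta(\vv u/\vv d).
\]
In particular, the critical exponents of $\id$ in $(0,1)$ are the numbers $\theta(\vv u/\vv d)$ that are less than $1$.
\end{theorem}

\begin{proof}
Put $\vv a=\vv u/\vv d$, and write $p\vv a=\vv j+\vv r$ with $\vv j\in\NN^n$ and $\vv 0<\vv r\leq\one$. Then $c_{e+1}(\vv a)=p^e\norm{\vv j}+c_e(\vv r)$ for all $e\geq 0$, so
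\begin{equation}\label{diagonal recursion}
p\,\theta(\vv a)=\min\{p,\ \norm{\vv j}+\theta(\vv r)\}.
\end{equation}
We use the same induction as in Theorem~\ref{membership}. The case $t=0$ is clear, so let $t=(i+t')/p$ as there. The minimal generators of $\id^i$ are the $x^{\vv w}$ with $\vv w/\vv d=\vv b\in\NN^n$ and $\norm{\vv b}=i$, and $\vv w<p\vv u$ means that $\vv b\leq\vv j$. By Lemma~\ref{digit} and the induction hypothesis, $x^{\vv u-\one}\in\frob{\id}{t}$ if and only if $t'<\theta(p\vv a-\vv b)$ for some $\vv b\leq\vv j$ of norm $i$.

If $i>\norm{\vv j}$, there is no such $\vv b$. If $i=\norm{\vv j}$, the only candidate is $\vv b=\vv j$, and the condition is $t'<\theta(\vv r)$. If $i<\norm{\vv j}$, any candidate works, because $p\vv a-\vv b$ has a coordinate greater than $1$. In each case the membership is equivalent to $i+t'<\norm{\vv j}+\theta(\vv r)$, and so, by \eqref{diagonal recursion}, to $t<\theta(\vv a)$.

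For the last assertion, note that $\theta(\vv u/\vv d)<1$ forces $\vv u<\vv d$, so only finitely many monomials leave the ideal as $t$ runs through $[0,1)$.
\end{proof}

\subsection{Large characteristic}

Let $d$ be the least common multiple of $d_1,\ldots,d_n$, and put $\bar{\vv u}=d\,(\vv u/\vv d)$ and $\deg\vv u=\norm{\bar{\vv u}}$. We recover \cite[Theorems~4.8, 5.5, and~5.8]{HTW2}.

\begin{corollary}\label{large p}
Suppose that $p>nd-n$ and $p\nmid d$. Let $\vv 0<\vv u\leq\vv d$ in $\NN^n$, and put $\lambda=\crit(\id,\vv u)$.
\begin{enumerate}
\item If $\deg\vv u>d$, then $\lambda=1$.
\item If $\deg\vv u\leq d$ and $s=\inf\{e\geq 1:\norm{\lpr{p^e\bar{\vv u}}{d}}>d\}$, then
\[
\lambda=\frac{\deg\vv u}{d}-\frac{\norm{\lpr{p^s\bar{\vv u}}{d}}-d}{dp^s},
\]
where the second term is omitted if $s=\infty$.
\item If $\lambda<1$, then $\frob{\id}{\lambda}$ is generated by the $x^{\vv v-\one}$ with $\deg\vv v>\deg\vv u$, together with those for which $\deg\vv v=\deg\vv u$ and $\crit(\id,\vv v)>\lambda$.
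\end{enumerate}
\end{corollary}

\begin{proof}
As $x^{\vv u-\one}\notin\id$, Theorem~\ref{diagonal} and Remark~\ref{crit} give $\lambda=\theta(\vv u/\vv d)$. If some $u_l=d_l$, then $\lambda=1$. This agrees with (1) if $n>1$, and with (2) if $n=1$.

Now let $\vv u<\vv d$, and put $\varepsilon_e=\norm{\lpr{p^e\bar{\vv u}}{d}}-d$. Then $d\,c_e(\vv u/\vv d)=p^e\deg\vv u-\varepsilon_e$, so
\[
d\lambda=\deg\vv u-\sup_{e\geq 0}\frac{\varepsilon_e}{p^e}.
\]
No coordinate of $p^e\bar{\vv u}$ is divisible by $d$, so the integers $\varepsilon_e$ satisfy $-d<\varepsilon_e<n(d-1)<p$. The supremum is therefore attained at the first $e$ with $\varepsilon_e>0$, and is $0$ if there is no such $e$. Since $\varepsilon_0=\deg\vv u-d$, this proves (1) and (2).

It follows that, for every $\vv v>\vv 0$, the number $d\,\theta(\vv v/\vv d)$ equals $d$ if $\deg\vv v>d$, and lies in $(\deg\vv v-1,\deg\vv v]$ otherwise. When $\lambda<1$, we thus have $\theta(\vv v/\vv d)>\lambda$ if $\deg\vv v>\deg\vv u$, and $\theta(\vv v/\vv d)<\lambda$ if $\deg\vv v<\deg\vv u$. Theorem~\ref{diagonal} now gives (3).
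\end{proof}

\section{An application to generic hypersurfaces}

Theorem~\ref{main} determines the test ideals of a very general form in every characteristic, extending \cite[Corollary~6.1(1)]{HTW2}, where $p>d$. The passage from an ideal to its very general element is due to \cite[Section~5]{HTW1}; we repeat the short argument in the case at hand.

\begin{corollary}
Let $h_1,\ldots,h_l$ be the monomials of degree $d$, and let $f=\sum_i\alpha_ih_i$, where $\kk=\FF_p(\alpha_1,\ldots,\alpha_l)$ and the $\alpha_i$ are indeterminates. Then $\tau(f^t)=\im^{N(t)}$ for all $0\leq t<1$.
\end{corollary}

\begin{proof}
The test ideals of $f$ are the Frobenius powers of $\ideal{f}$ \cite{HTW1}. By Theorem~\ref{main}, it suffices to show that $\ideal{f^m}$ and $\frob{(\im^d)}{m}$ have the same $q$-th root when $m<q$. The nonzero terms of
\[
f^m=\sum_{\norm{\vv b}=m}\binom{m}{\vv b}\alpha^{\vv b}h^{\vv b}
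\]
generate $\frob{(\im^d)}{m}$, by \cite[Proposition~3.5]{HTW1}. The products $\alpha^{\vv b}x^{\vv v}$ with all exponents less than $q$ form a basis of $R$ over $R^q$, and distinct terms of this sum are multiples of distinct basis elements. Hence an ideal $\frob{\ic}{q}$ contains $f^m$ if and only if it contains $\frob{(\im^d)}{m}$.
\end{proof}

\end{document}
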